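\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\vt}{\vartheta}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\gFW}{g_{\mathrm{FW}}}

\begin{document}

\title{Spatial populations with seed-bank:\\
a short proof of the hierarchical multi-scale limit}
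\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For interacting diffusions with a layered seed-bank on the hierarchical group of order $N$, Greven, den Hollander and Oomen identified the limit as $N\to\infty$ of the block averages on all space-time scales. We give a short proof of this \emph{multi-scale limit}. It is a single induction over the hierarchical level, in which the sub-blocks of a block are coupled, at finite $N$, to \emph{conditionally independent} copies of the limiting diffusion. One $L^1$-estimate of Yamada-Watanabe type controls this coupling and also gives the ergodic theory of the limit. No subsequential limits, martingale problems or truncated models are needed. The paths converge \emph{locally uniformly}, which is stronger than the Meyer-Zheng convergence of the original theorem. We also include the derivation of universality in the clustering regime.
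\end{abstract}


\section{Background, goals and outline}

\subsection{Background}

\paragraph{Hierarchical models without seed-bank.}
Dawson and Greven \cite{DG93a,DG93b} studied linearly interacting diffusions on the hierarchical group of order $N$ as $N\to\infty$. On time scale $N^l$, the average over a block of level $l$ becomes a diffusion that is attracted to the average one level up. Its diffusion function is the $l$-th iterate of a renormalisation transformation, whose orbit was analysed in \cite{BCGH95}. Their method, the \emph{finite-systems scheme}, compares large finite systems with infinite ones and identifies subsequential limits through martingale problems. It was later applied to Fleming-Viot and Cannings models \cite{DGV95,GHKK14}.

\paragraph{Hierarchical models with seed-bank.}
A seed-bank stores dormant individuals, which neither reproduce nor migrate \cite{BCKW16,GHO22}. Greven, den Hollander and Oomen \cite{GHO21} (see also \cite{O21}) gave each colony infinitely many seed-banks, called colours, with colour $m$ waking up on time scale $N^m$. Their central result is the multi-scale limit for this model \cite[Section 4.3]{GHO21}. On level $l$, the \emph{fast} colours $m<l$ follow the active population, colour $l$ interacts with it, and the \emph{slow} colours $m>l$ stand still.

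Their proof, the only one we know of, follows the finite-systems scheme. It treats one level with one colour, one level with two colours, and two levels with three colours \cite[Sections 7--11]{GHO21}, and then outlines the general case \cite[Section 12]{GHO21}. The fast colours are handled in the Meyer-Zheng topology, and the slow colours by a coupling of random walks.

\subsection{Goals}

The goal of this paper is to prove the multi-scale limit directly, for all levels at once. The proof rests on three observations.
\begin{itemize}
\item[(1)]
Disjoint blocks are driven by independent Brownian motions. Feeding these into the limiting equation produces processes that are \emph{exactly} conditionally independent. A stability estimate that tolerates an error in the diffusion coefficient keeps them close to the true blocks. The law of large numbers then gives the diffusion coefficient one level up.
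\item[(2)]
The same coupling shows that a block forgets its past. This yields the joint law of the levels, and it yields the state of the slow colours in a few lines.
\item[(3)]
One weighted variance controls all the fast colours, uniformly in time.
\end{itemize}

Several ingredients are borrowed. The weighted block average $\bar X$ below is from \cite{GHO21}. That paper also contains second-moment bounds for the fast colours, an $L^1$-coupling of two copies of the limiting diffusion, and a coupling of 1-blocks to their limit along subsequences (Sections 12.2, 7.3 and 11.3.6 there). Coupling to independent copies through common Brownian motions is classical in propagation of chaos \cite{Sz91}, and freezing the slow variable goes back to Khasminskii \cite{Kh68}. The smoothing of the absolute value is due to Yamada and Watanabe \cite{YW71}, and its quantitative use with a logarithmic error appears in \cite{GR11}. What we add is the induction in (1) and its use in (2), which together replace the finite-systems scheme, and the uniformity in (3). Apart from textbook tools, we quote only the well-posedness of the equations.

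\subsection{Outline}

\begin{itemize}
\item {\bf Part I: Model and main results.}
Section~\ref{s.model} defines the model. Section~\ref{s.results} states the multi-scale limit (Theorem~\ref{T.full} and Corollary~\ref{C.eff}) and the universality of the renormalisation orbit (Theorem~\ref{T.orbit}).
\item {\bf Part II: Preparations and proofs.}
Section~\ref{s.limit} treats the limiting diffusion and Section~\ref{s.blocks} the block averages. Section~\ref{s.proof} proves the multi-scale limit. Section~\ref{s.orbit}, on which nothing else depends, proves universality by the moment argument of \cite{BCGH95} and \cite[Section 13]{GHO21}.
\end{itemize}


\part{MODEL AND MAIN RESULTS}

\section{Model and basic properties}
\label{s.model}

\subsection{Geographic space and parameters}

The hierarchical group $\Omega_N$ consists of the sequences $\xi=(\xi_j)_{j\in\N_0}$ in $\{0,\ldots,N-1\}$ with finitely many non-zero entries, added coordinatewise modulo $N$. The \emph{$l$-block} around $\xi$ is
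\[
B_l(\xi)=\{\xi'\in\Omega_N\colon\,\xi'_j=\xi_j \text{ for all } j\geq l\}, \qquad B_l=B_l(0).
\]
It has $N^l$ sites, and every $(l+1)$-block is a disjoint union of $N$ blocks of level $l$.

The migration rates $c_n$, seed-bank sizes $K_n$ and exchange rates $e_n$, $n\in\N_0$, are positive and do not depend on $N$. The growth conditions of \cite{GHO21} hold for large $N$ precisely when there is a $\Lambda<\infty$ with $c_n+K_ne_n\leq\Lambda^{n+1}$ for all $n$. We assume this and take $N\geq2\Lambda$, so that
\begin{equation}
\label{tail}
\sum_{n\geq l}(c_n+K_ne_n)N^{-n}\leq 2\Lambda^{l+1}N^{-l}, \qquad l\in\N_0.
\end{equation}
The diffusion function $g$ belongs to the class $\CG$ of Lipschitz functions $[0,1]\to[0,\infty)$ that vanish at $0$ and $1$. In \cite{GHO21} it is also assumed that $g>0$ on $(0,1)$, which we need only in Theorem~\ref{T.orbit}.

\subsection{Evolution equations}

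Colony $\xi$ has an active frequency $x_\xi$ and dormant frequencies $y_{\xi,m}$, $m\in\N_0$. Its state lies in $\mathfrak s=[0,1]\times[0,1]^{\N_0}$, which carries the product topology. For an $l$-block $B$, put
\[
X_B=N^{-l}\sum_{\xi\in B}x_\xi, \qquad Y_{B,m}=N^{-l}\sum_{\xi\in B}y_{\xi,m}.
\]
With independent Brownian motions $w_\xi$, the system is
\begin{equation}
\label{SDE}
\begin{aligned}
\d x_\xi&=\sum_{n\geq0}\frac{c_n}{N^n}\,[X_{B_{n+1}(\xi)}-x_\xi]\,\d t
+\sum_{m\geq0}\frac{K_me_m}{N^m}\,[y_{\xi,m}-x_\xi]\,\d t+\sqrt{g(x_\xi)}\,\d w_\xi,\\
\d y_{\xi,m}&=\frac{e_m}{N^m}\,[x_\xi-y_{\xi,m}]\,\d t.
\end{aligned}
\end{equation}
At time $0$ the colonies are i.i.d.\ with a law $\mu$ on $\mathfrak s$ that does not depend on $N$, and are independent of the Brownian motions. The means under $\mu$ are written $\theta_x$ and $\theta_{y_m}$.

The system has a unique strong solution (\cite{SS80}, \cite[Theorem 2.1]{GHO22}). Hence the joint law of the solution and the Brownian motions is translation invariant. We write $(\CA_t)_{t\geq0}$ for the augmented filtration generated by the initial state and the Brownian motions.

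\subsection{Block averages}

Define
\[
E_l=\Big(1+\sum_{m<l}K_m\Big)^{-1}, \qquad
\vt_l=E_{l+1}\Big(\theta_x+\sum_{m\leq l}K_m\theta_{y_m}\Big).
\]
The \emph{full average} $\Theta_B$ and the \emph{effective average} $Z_B$ of an $l$-block $B$ are
\[
\Theta_B=\big(X_B,(Y_{B,m})_{m\in\N_0}\big), \qquad
Z_B=(\bar X_B,Y_{B,l}), \qquad
\bar X_B=E_l\Big(X_B+\sum_{m<l}K_mY_{B,m}\Big).
\]
For $B=B_l$ we replace the subscript $B$ by $l$. The dependence on $N$ is suppressed.


\section{Main results: $N\to\infty$, multi-scale limit and orbit}
\label{s.results}

Section~\ref{ss.ing} constructs the limiting objects, Section~\ref{ss.thm} states the multi-scale limit, and Section~\ref{ss.orb} states universality.

\subsection{Ingredients for the multi-scale limit}
\label{ss.ing}

\paragraph{Renormalised diffusions.}
Put $g_0=g$. Given $g_l\in\CG$, the \emph{level-$l$ diffusion with centre $\theta\in[0,1]$} is the solution $z=(x,y)$ of
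\begin{equation}
\label{lim}
\begin{aligned}
\d z&=b_{l,\theta}(z)\,\d t+\big(E_l\sqrt{g_l(x)}\,\d W,\,0\big),\\
b_{l,\theta}(x,y)&=\big(E_l[c_l(\theta-x)+K_le_l(y-x)],\ e_l(x-y)\big),
\end{aligned}
\end{equation}
where $W$ is a Brownian motion. This equation has a pathwise unique solution in $[0,1]^2$ \cite{YW71,SS80}. The solution is a measurable function of $(\theta,z(0),W)$ \cite[Theorem 21.14]{Ka02}, where $\theta$ is regarded as a constant third coordinate. For fixed $\theta$ it is a Markov process.

Lemma~\ref{L.eq} below shows that there is a unique equilibrium $\Gamma_{l,\theta}$, and that
\begin{equation}
\label{ren}
g_{l+1}(\theta)=\int g_l(x)\,\Gamma_{l,\theta}(\d x,\d y)
\end{equation}
again belongs to $\CG$. This defines $g_l$ for all $l$. In \cite{GHO21} it is written $\CF^{(l)}g$.

\paragraph{Interaction chain.}
Fix $k\in\N_0$. The \emph{effective interaction chain} $\hat z_l=(\hat x_l,\hat y_l)$, $l=k+1,k,\ldots,0$, is the Markov chain that starts from $\hat z_{k+1}=(\vt_k,\theta_{y_{k+1}})$ and in which $\hat z_l$ is drawn from $\Gamma_{l,\hat x_{l+1}}$. Put $\hat y_m=\theta_{y_m}$ for $m>k$. The \emph{full interaction chain} is
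\begin{equation}
\label{chain}
M_l=\big(\hat x_l,(\underbrace{\hat x_l,\ldots,\hat x_l}_{l\text{ times}},
\hat y_l,\hat y_{l+1},\ldots)\big)\in\mathfrak s, \qquad l=k+1,k,\ldots,0,
\end{equation}
except that in $M_0$ the entries of the colours $m>k$ are replaced by a copy $\hat\eta$ of
\[
\eta=(y_{0,m}(0))_{m>k}
\]
that is independent of the effective chain (see Remark~\ref{R.comp}).

\paragraph{Limiting paths.}
Let $0\leq l\leq k$. Given the chain and $\hat\eta$, let $z_l(\cdot)$ be the level-$l$ diffusion with centre $\hat x_{l+1}$ started from $\hat z_l$. Conditionally on the higher levels it is stationary. Let $M_l(t)$ be $M_l$ with $(\hat x_l,\hat y_l)$ replaced by $z_l(t)$.

\subsection{Hierarchical multi-scale limit theorem}
\label{ss.thm}

Let $T=T(N)$ satisfy
\begin{equation}
\label{T}
T/N^k\to\infty, \qquad T/N^{k+1}\to0, \qquad N\to\infty.
\end{equation}
This includes the times $\bar t=N^kL(N)+\sum_{n=0}^kN^nt_n$ of \cite{GHO21}, where $L(N)\to\infty$ and $L(N)/N\to0$. The symbol $\Rightarrow$ denotes convergence in law as $N\to\infty$. Spaces of continuous paths carry the topology of locally uniform convergence.

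\begin{theorem}{\bf [Multi-scale limit: full process]}
\label{T.full}
\begin{itemize}
\item[\rm(a)] $(\Theta_l(T))_{l=k+1,\ldots,0}\Rightarrow(M_l)_{l=k+1,\ldots,0}$.
\item[\rm(b)] For each $l\in\N_0$, in $C([0,\infty),\mathfrak s)$ and jointly with {\rm(a)},
\[
\begin{aligned}
&l\leq k\colon &&(\Theta_l(T+N^lt))_{t\geq0}\Rightarrow(M_l(t))_{t\geq0},\\
&l>k\colon &&(\Theta_l(T+N^kt))_{t\geq0}\Rightarrow\text{the constant path } M_{k+1}.
\end{aligned}
\]
\end{itemize}
\end{theorem}

Since $Z_l$ is a fixed linear function of finitely many coordinates of $\Theta_l$, the continuous mapping theorem gives the following.

\begin{corollary}{\bf [Multi-scale limit: effective process]}
\label{C.eff}
\begin{itemize}
\item[\rm(a)] $(Z_l(T))_{l=k+1,\ldots,0}\Rightarrow(\hat z_l)_{l=k+1,\ldots,0}$.
\item[\rm(b)] For $l\leq k$, $(Z_l(T+N^lt))_{t\geq0}\Rightarrow(z_l(t))_{t\geq0}$. For $l>k$, $(Z_l(T+N^kt))_{t\geq0}$ converges to the constant path $(\vt_{l-1},\theta_{y_l})$.
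\end{itemize}
\end{corollary}

\begin{remark}{\bf [Comparison with the original statements]}
\label{R.comp}
These are the two theorems of \cite[Section 4.3]{GHO21}, where $M_l$ is written $M^k_{-l}$. Theorem~\ref{T.full}(b) is stated there in the Meyer-Zheng topology. That is the topology of convergence in Lebesgue measure \cite{MZ84}, so our version implies it. Two details of the printed statements need correcting.
\begin{itemize}
\item[(i)]
For $l>k$, the limit in Corollary~\ref{C.eff}(b) is printed with $\vt_l$. The index must be $l-1$, because $\bar X_l$ involves only the colours $m<l$. This agrees with part (a) for $l=k+1$.
\item[(ii)]
The printed chain has the entries $\theta_{y_m}$, $m>k$, also on level $0$. But $|y_{0,m}(T)-y_{0,m}(0)|\leq e_mT/N^m\to0$ for $m>k$, so in a single colony these entries keep their initial law. This is the reason for $\hat\eta$. The two versions coincide when $\eta$ is deterministic. \hfill$\blacksquare$
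\end{itemize}
\end{remark}

\subsection{Orbit of the renormalisation transformation}
\label{ss.orb}

Put $\gFW(x)=x(1-x)$ and
\[
a_l=\frac{E_l}{2c_l}\,\frac{E_lc_l+e_l}{E_lc_l+e_l+E_lK_le_l}, \qquad A_n=\sum_{l<n}a_l.
\]
The next result is the theorem of \cite[Section 5.1]{GHO21}.

\begin{theorem}{\bf [Universality and clustering]}
\label{T.orbit}
Suppose that $g>0$ on $(0,1)$.
\begin{itemize}
\item[\rm(a)] If $A_n\to\infty$, then $A_ng_n\to\gFW$ uniformly on $[0,1]$.
\item[\rm(b)] Suppose that $\vt_k\to\theta$. If $A_n\to\infty$, then the law of $M_0$ converges as $k\to\infty$ to $(1-\theta)\delta_{(0,0^{\N_0})}+\theta\delta_{(1,1^{\N_0})}$. For $\theta\in(0,1)$ the converse holds as well.
\end{itemize}
\end{theorem}

\noindent
The converse cannot include $\theta\in\{0,1\}$: the mean of each coordinate of $M_0$ tends to $\theta$, so in that case the convergence always holds.


\part{PREPARATIONS AND PROOFS}

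Below, $|\cdot|$ is the $\ell^1$-norm on $\R^2$ and $\Gamma f=\int f\,\d\Gamma$. The constants $C$ and $\lambda>0$ may depend on the model parameters, on the level and on $k$. They do not depend on $N$, on $\theta$ or on time.

\section{Preparation: the limiting diffusion}
\label{s.limit}

In this section we fix $l$, assume that $h=g_l\in\CG$, and drop the index $l$ from $E,c,K,e,b,\Gamma$. Put $\omega(\delta)=1/\log(1+1/\delta)$ and $\omega(0)=0$. Then $\omega$ is continuous and $\omega(\delta)\geq\delta$.

\subsection{Stability}

\begin{lemma}{\bf [Stability]}
\label{L.stab}
Let $W$ be a Brownian motion in some filtration, let $\theta\in[0,1]$ be measurable at time $0$, and let $z=(x,y)$ solve \eqref{lim}. Let $Z=(X,Y)$ be a continuous adapted process in $[0,1]^2$ with
\[
\d Z=[b_\theta(Z)+\beta]\,\d t+\big(E\sqrt G\,\d W,\,0\big),
\]
where $\beta$ and $G\geq0$ are bounded and progressively measurable. Suppose that
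\[
\E|Z(0)-z(0)|\leq d, \qquad \sup_{t\leq S}\E|\beta(t)|\leq\epsilon, \qquad
\sup_{t\leq S}\E|G(t)-h(X(t))|\leq\delta.
\]
Then
\begin{align}
\label{stab1}
\E|Z(t)-z(t)|&\leq C\,[d\,\e^{-\lambda t}+\epsilon+\omega(\delta)], \qquad t\leq S,\\
\label{stab2}
\E\sup_{t\leq S}|Z(t)-z(t)|&\leq C_S\sqrt{d+\epsilon+\omega(\delta)},
\end{align}
where only $C_S$ depends on $S$.
\end{lemma}

\begin{proof}
{\bf 1.} We may assume that $\delta>0$, and afterwards let $\delta\downarrow0$. Write $\omega=\omega(\delta)$ and
\[
\phi(u)=\omega\int_0^{|u|}\log(1+r/\delta)\,\d r.
\]
This function is non-negative, convex and $C^2$. On $[-1,1]$ it satisfies
\begin{equation}
\label{phi}
|\phi'|\leq1, \qquad |u|-\omega\leq\phi(u)\leq u\phi'(u)\leq|u|, \qquad
\phi''(u)=\frac{\omega}{\delta+|u|}.
\end{equation}
The lower bound on $\phi$ follows by integrating $1-\phi'(r)=\omega\log\frac{1+\delta}{r+\delta}\leq\omega\log\frac1r$, $0<r\leq1$.

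\medskip\noindent
{\bf 2.} Put $u=X-x$, $v=Y-y$ and $V=\phi(u)+\kappa\phi(v)$, where $\kappa=EK+Ec/(2e)$. Note that
\begin{equation}
\label{sqrt}
\big(\sqrt G-\sqrt{h(x)}\,\big)^2\leq|G-h(x)|\leq|G-h(X)|+\Lip(h)|u|.
\end{equation}
By It\^o's formula and \eqref{phi}, the drift of $V$ is at most
\[
-E(c+Ke)|u|+EKe|v|+\kappa e(|u|-|v|)+C(|\beta|+\omega)
+\frac{E^2\omega}{2}\,\frac{|G-h(X)|+\Lip(h)|u|}{\delta+|u|}.
\]
By the choice of $\kappa$, the first three terms add up to $-\frac12Ec(|u|+|v|)\leq-\lambda V$. The last term has expectation at most $\frac12E^2\omega(1+\Lip(h))$. Therefore
\[
\frac{\d}{\d t}\E V\leq-\lambda\,\E V+C(\epsilon+\omega) \qquad \text{for a.e.\ } t\leq S.
\]
Gronwall's inequality and \eqref{phi} give \eqref{stab1}.

\medskip\noindent
{\bf 3.} Put $\rho=d+\epsilon+\omega$. We may assume that $\rho\leq1$. By \eqref{stab1}, the drift of $Z-z$ has expected norm at most $C\rho$. By \eqref{stab1} and \eqref{sqrt}, its martingale part has expected quadratic variation at most $CS\rho$ on $[0,S]$. Doob's inequality gives \eqref{stab2}.
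\end{proof}

\subsection{Equilibrium}

Let $(P^\theta_t)_{t\geq0}$ be the semigroup of \eqref{lim}.

\begin{lemma}{\bf [Equilibrium]}
\label{L.eq}
The law of the path in \eqref{lim} depends continuously on $(\theta,z(0))$. For each $\theta$ there is a unique invariant law $\Gamma_\theta$, and both its coordinates have mean $\theta$. For Lipschitz $f$,
\begin{equation}
\label{erg}
|P_t^\theta f(z)-\Gamma_{\theta'}f|\leq C\,\Lip(f)\,\big[\e^{-\lambda t}+|\theta-\theta'|\big]
\qquad \text{for all } z,t,\theta,\theta'.
\end{equation}
In particular, $\theta\mapsto\Gamma_\theta f$ is Lipschitz, and $g_{l+1}\in\CG$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L.stab} to two solutions with centres $\theta,\theta'$ and starting points $z,z'$, driven by the same $W$. Here $\epsilon=Ec|\theta-\theta'|$ and $\delta=0$. The continuity follows from \eqref{stab2}. So $P^\theta_t$ is a Feller semigroup on a compact space, and therefore has an invariant law $\Gamma_\theta$.

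By \eqref{stab1}, $|P_t^\theta f(z)-P_t^{\theta'}f(z')|$ is bounded by the right-hand side of \eqref{erg}. Integrating $z'$ against $\Gamma_{\theta'}$ proves \eqref{erg}. Letting $t\to\infty$ gives uniqueness and the Lipschitz property. Stationarity implies $\Gamma_\theta b_\theta=0$, so both means equal $\theta$. Hence $\Gamma_0=\delta_{(0,0)}$ and $\Gamma_1=\delta_{(1,1)}$, and so $g_{l+1}$ vanishes at $0$ and $1$.
\end{proof}


\section{Preparation: evolution of the block averages}
\label{s.blocks}

From now on $k$ is fixed.

\begin{definition}{\bf [Late times]}
A sequence of times $t=t(N)$ is \emph{late} when $t/N^k\to\infty$. For bounded processes $U,V$ depending on $N$, we write $U\approx V$ when $\E|U(t)-V(t)|\to0$ for every late $t$. \hfill$\blacksquare$
\end{definition}

\noindent
If $U\approx V$ and $t$ is late, then even $\sup_{s\geq t}\E|U(s)-V(s)|\to0$, because times at which the supremum is nearly attained are themselves late.

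\subsection{Block equations}

For an $l$-block $B$, define
\[
G_B=N^{-l}\sum_{\xi\in B}g(x_\xi), \qquad \d W_B=\sum_{\xi\in B}\sigma_\xi\,\d w_\xi, \qquad W_B(0)=0,
\]
where $\sigma_\xi=\sqrt{g(x_\xi)/(N^lG_B)}$ when $G_B>0$ and $\sigma_\xi=N^{-l/2}$ otherwise. Then $\sum_{\xi\in B}\sigma_\xi^2=1$. By L\'evy's characterisation, the processes $W_B$ of finitely many disjoint blocks form a multi-dimensional standard $(\CA_t)$-Brownian motion.

Average \eqref{SDE} over $B_l$. The migration terms with $n<l$ cancel, and we get
\begin{equation}
\label{block}
\begin{aligned}
\d X_l&=\sum_{m<l}\frac{K_me_m}{N^m}\,[Y_{l,m}-X_l]\,\d t+\d R_l,\\
\d Y_{l,m}&=\frac{e_m}{N^m}\,[X_l-Y_{l,m}]\,\d t, \qquad \d\bar X_l=E_l\,\d R_l,
\end{aligned}
\end{equation}
where
\begin{equation}
\label{R}
\d R_l=\sum_{n\geq l}N^{-n}\big[c_n(X_{n+1}-X_l)+K_ne_n(Y_{l,n}-X_l)\big]\,\d t
+N^{-l/2}\sqrt{G_l}\,\d W_l.
\end{equation}
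By \eqref{tail}, the drift of $R_l$ and the rate of its quadratic variation are bounded by $CN^{-l}$. Hence, by Doob's inequality, for all $s,\tau\geq0$,
\begin{equation}
\label{freeze}
\E\sup_{u\leq\tau}|Z_l(s+u)-Z_l(s)|\leq C\sqrt{\tau/N^l}, \qquad
|Y_{l,m}(s+\tau)-Y_{l,m}(s)|\leq e_m\tau/N^m.
\end{equation}
(The first bound is trivial for $\tau>N^l$.)

\subsection{Fast seed-banks}

Consider the weighted variance
\[
D_l=(X_l-\bar X_l)^2+\sum_{m<l}K_m(Y_{l,m}-\bar X_l)^2.
\]

\begin{lemma}{\bf [Fast seed-banks]}
\label{L.fast}
Let $0\leq l\leq k+1$. For every late $t$ and every $S<\infty$,
\[
\E\sup_{t\leq s\leq t+SN^l}D_l(s)^2\to0.
\]
In particular, $X_l\approx\bar X_l$, and $Y_{l,m}\approx\bar X_l$ for $m<l$.
\end{lemma}

\begin{proof}
Since $D_0=0$, let $l\geq1$. We have $D_l=X_l^2+\sum_{m<l}K_mY_{l,m}^2-\bar X_l^2/E_l$, so \eqref{block} gives
\[
\d D_l=-2\sum_{m<l}\frac{K_me_m}{N^m}(X_l-Y_{l,m})^2\,\d s
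+2(X_l-\bar X_l)\,\d R_l+(1-E_l)\,\d\langle R_l\rangle.
\]
A weighted mean minimises the weighted sum of squared deviations, so $\sum_{m<l}K_m(X_l-Y_{l,m})^2\geq D_l$. Thus the drift of $D_l$ is at most $-\lambda N^{1-l}D_l+CN^{-l}$, and
\[
\E D_l(s)\leq C\exp(-\lambda s/N^{l-1})+C/N.
\]
Since $l-1\leq k$, it follows that $\rho=\sup_{s\geq t}\E D_l(s)\to0$.

The quadratic variation of $D_l$ grows at rate at most $CN^{-l}D_l$, and $D_l$ is bounded. By It\^o's formula, both the drift of $D_l^2$ and the rate of its quadratic variation are therefore bounded above by $CN^{-l}D_l$. Doob's inequality now bounds the expected supremum by $C(\rho+S\rho+\sqrt{S\rho})$.
\end{proof}


\section{Proofs: hierarchical multi-scale limit}
\label{s.proof}

Sections~\ref{ss.coup}--\ref{ss.av} prove by induction over $l$ that
\begin{equation}
\tag{$H_l$}
G_l\approx g_l(\bar X_l).
\end{equation}
Section~\ref{ss.slow} identifies the slow seed-banks, and Section~\ref{ss.end} completes the proof of Theorem~\ref{T.full}.

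\subsection{Coupling with independent diffusions}
\label{ss.coup}

Let $0\leq l\leq k$ and $s\geq0$. For each of the $N$ blocks $B$ of level $l$ in $B_{l+1}$, let $z^s_B$ be the solution of \eqref{lim} with
\[
\theta=\bar X_{l+1}(s), \qquad z^s_B(0)=Z_B(s), \qquad
W(u)=N^{-l/2}\,[W_B(s+N^lu)-W_B(s)].
\]
These $N$ Brownian motions are independent of each other and of $\CA_s$. Hence, \emph{given $\CA_s$, the $z^s_B$ are independent level-$l$ diffusions with centre $\theta$.}

\begin{lemma}{\bf [Coupling]}
\label{L.coup}
Suppose that $(H_l)$ holds. For every late $s$ and every $S<\infty$,
\[
\E\sup_{u\leq S}|Z_B(s+N^lu)-z_B^s(u)|\to0.
\]
The expectation is the same for all $B$.
\end{lemma}

\begin{proof}
By translation invariance we may take $B=B_l$. By \eqref{block}--\eqref{R}, the process $u\mapsto Z_l(s+N^lu)$ has the form required in Lemma~\ref{L.stab}, with $d=0$, $G=G_l$ and
\[
\beta=\Big(E_lc_l(X_{l+1}-\theta)+E_l(c_l+K_le_l)(\bar X_l-X_l)+O(1/N),\ \ e_l(X_l-\bar X_l)\Big),
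\]
all evaluated at time $s+N^lu$. The term $O(1/N)$ collects the summands $n>l$ in \eqref{R}, by \eqref{tail}.

Lemma~\ref{L.fast} gives $X_l\approx\bar X_l$ and $X_{l+1}\approx\bar X_{l+1}$. By \eqref{freeze}, $\E|\bar X_{l+1}(s+N^lu)-\theta|\leq C\sqrt{S/N}$ for $u\leq S$. So in Lemma~\ref{L.stab} we can take $\epsilon\to0$. By $(H_l)$ we can also take $\delta\to0$. The claim follows from \eqref{stab2}.
\end{proof}

\subsection{Averaging}
\label{ss.av}

For a Lipschitz function $f$ on $[0,1]^2$ and an $l$-block $B\subset B_{l+1}$, put
\[
\Delta_B(t)=f(Z_B(t))-\Gamma_{l,\bar X_{l+1}(t)}f.
\]

\begin{proposition}{\bf [Averaging]}
\label{P.av}
For every $0\leq l\leq k$, property $(H_l)$ holds, and for every Lipschitz $f$:
\begin{itemize}
\item[\rm(a)] $\frac1N\sum_B\Delta_B\approx0$, where the sum runs over the $l$-blocks in $B_{l+1}$.
\item[\rm(b)] $\E\big|\E[\Delta_l(t)\mid\CA_r]\big|\to0$ whenever $t$ is late and $r=r(N)\geq0$ satisfies $(t-r)/N^l\to\infty$.
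\end{itemize}
\end{proposition}

\begin{proof}
Property $(H_0)$ is an identity. We assume $(H_l)$ and deduce (a), (b) and $(H_{l+1})$.

Let $t$ be late and fix $S>0$. Then $s=t-SN^l$ is late as well. With $\theta=\bar X_{l+1}(s)$, define
\[
\zeta_B=f(z^s_B(S))-P_S^\theta f(Z_B(s)).
\]
Given $\CA_s$, these variables are independent, centred and bounded by $2\|f\|_\infty$. Moreover,
\[
\Delta_B(t)-\zeta_B=\big[f(Z_B(t))-f(z_B^s(S))\big]
+\big[P_S^\theta f(Z_B(s))-\Gamma_{l,\bar X_{l+1}(t)}f\big].
\]
Apply Lemma~\ref{L.coup} to the first bracket, and \eqref{erg} and \eqref{freeze} to the second. This gives, uniformly in $B$,
\begin{equation}
\label{key}
\limsup_{N\to\infty}\E|\Delta_B(t)-\zeta_B|\leq C\,\Lip(f)\,\e^{-\lambda S}.
\end{equation}
Now $\E|\frac1N\sum_B\zeta_B|\leq2\|f\|_\infty/\sqrt N$. In the setting of (b) we have $r\leq s$ for large $N$, and then $\E[\zeta_B\mid\CA_r]=0$. Hence (a) and (b) follow from \eqref{key} by letting $S\to\infty$.

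Finally, use $(H_l)$ in each block $B$, and then (a) with $f(x,y)=g_l(x)$. By \eqref{ren},
\[
G_{l+1}=\frac1N\sum_BG_B\approx\frac1N\sum_Bg_l(\bar X_B)\approx g_{l+1}(\bar X_{l+1}),
\]
which is $(H_{l+1})$.
\end{proof}

\subsection{Slow seed-banks}
\label{ss.slow}

\begin{lemma}{\bf [Slow seed-banks]}
\label{L.slow}
$Y_{l,m}\approx Y_{m,m}$ for $0\leq l<m\leq k$.
\end{lemma}

\begin{proof}
Put $U=X_l-X_m$ and $V=Y_{l,m}-Y_{m,m}$. By \eqref{block}, $\d V=e_mN^{-m}(U-V)\,\d t$. So, for late $t$,
\begin{equation}
\label{voc}
V(t)=\e^{-e_mt/N^m}V(0)+\int_0^{t/N^m}e_m\,\e^{-e_ms}\,U(t-N^ms)\,\d s,
\end{equation}
and the first term tends to $0$. By Lemma~\ref{L.fast}, $U\approx\sum_{j=l}^{m-1}(\bar X_j-\bar X_{j+1})$. The $j$-th summand equals $\Delta_j$ for $f(x,y)=x$, because $\Gamma_{j,\theta}$ has mean $\theta$. For fixed $0\leq s<s'$, Proposition~\ref{P.av}(b) at time $t-N^ms$, with $r=t-N^ms'$, therefore gives
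\[
\E\big[U(t-N^ms)\,U(t-N^ms')\big]\to0.
\]
By dominated convergence in $(s,s')$, the second moment of the integral in \eqref{voc} tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.full}}
\label{ss.end}

\paragraph{Step 1. The levels $l>k$.}
Fix $S$ and put $T'=T+SN^k$, so that $T'=o(N^{k+1})$. By the law of large numbers, $\bar X_{k+1}(0)\to\vt_k$ and $Y_{k+1,m}(0)\to\theta_{y_m}$. By \eqref{freeze}, $\bar X_{k+1}$ and $Y_{k+1,m}$, $m>k$, converge to these values uniformly on $[0,T']$. By Lemma~\ref{L.fast}, $X_{k+1}$ and $Y_{k+1,m}$, $m\leq k$, are uniformly close to $\bar X_{k+1}$ on $[T,T']$.

Thus, for each coordinate, the supremum over $[T,T']$ of the distance between $\Theta_{k+1}$ and $M_{k+1}$ tends to $0$ in $L^1$. The same holds for $\Theta_l$ with $l>k+1$, which is an average of translates of $\Theta_{k+1}$. This proves (b) for $l>k$.

\paragraph{Step 2. The effective chain.}
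Put $U_l(t)=(\eta,Z_{k+1}(t),\ldots,Z_l(t))$. We show by downward induction over $l$ that
\begin{equation}
\label{eff}
U_l(T)\Rightarrow(\hat\eta,\hat z_{k+1},\ldots,\hat z_l).
\end{equation}
For $l=k+1$ this follows from Step 1. Suppose that it holds for $l+1$. Let $F$ be a continuous function on the compact state space of $U_{l+1}$, and let $f$ be Lipschitz on $[0,1]^2$.

Put $r=T-N^{l-k}T\geq0$. By \eqref{T}, $(T-r)/N^l\to\infty$ and $(T-r)/N^{l+1}\to0$. Hence \eqref{freeze} gives $F(U_{l+1}(T))-F(U_{l+1}(r))\to0$ in $L^1$. Since $U_{l+1}(r)$ is $\CA_r$-measurable, Proposition~\ref{P.av}(b) gives $\E[F(U_{l+1}(T))\Delta_l(T)]\to0$, that is,
\[
\E\big[F(U_{l+1}(T))\,f(Z_l(T))\big]
=\E\big[F(U_{l+1}(T))\,\Gamma_{l,\bar X_{l+1}(T)}f\big]+o(1).
\]
The map $\theta\mapsto\Gamma_{l,\theta}f$ is continuous. By the induction hypothesis, the right-hand side converges to $\E[F(\hat\eta,\hat z_{k+1},\ldots,\hat z_{l+1})f(\hat z_l)]$. Products of this form span a dense set of continuous functions, so \eqref{eff} holds for $l$.

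\paragraph{Step 3. The full chain.}
Let $l\leq k$. Up to errors that vanish in probability, the coordinates of $\Theta_l(T)$ are as follows:
\[
\begin{array}{lll}
X_l(T) \text{ and } Y_{l,m}(T),\ m<l\colon & \bar X_l(T) & \text{(Lemma~\ref{L.fast})},\\[2pt]
Y_{l,m}(T),\ l\leq m\leq k\colon & Y_{m,m}(T) & \text{(Lemma~\ref{L.slow})},\\[2pt]
Y_{l,m}(T),\ m>k\colon & Y_{l,m}(0) & \text{(by \eqref{freeze})}.
\end{array}
\]
In the last line, $Y_{l,m}(0)$ tends to $\theta_{y_m}$ when $l\geq1$, and is a coordinate of $\eta$ when $l=0$. This is the pattern in \eqref{chain}. So (a) follows from \eqref{eff} with $l=0$, together with Step 1.

\paragraph{Step 4. The paths for $l\leq k$.}
Given $\CA_T$, the process $z^T_{B_l}$ is the level-$l$ diffusion with centre $\bar X_{l+1}(T)$ started from $Z_l(T)$. Its law depends continuously on these two parameters by Lemma~\ref{L.eq}. Therefore $z^T_{B_l}\Rightarrow z_l(\cdot)$, jointly with \eqref{eff} for all levels. By Lemma~\ref{L.coup}, the same holds for $Z_l(T+N^l\,\cdot\,)$.

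On $[T,T+SN^l]$, the coordinates $X_l$ and $Y_{l,m}$, $m<l$, are uniformly close to $\bar X_l$ by Lemma~\ref{L.fast}. Each $Y_{l,m}$ with $m>l$ moves by at most $e_mS/N$, by \eqref{freeze}. Together with Step 3, this proves (b) for $l\leq k$. \qed


\section{Proofs: orbit of the renormalisation transformation}
\label{s.orbit}

\begin{proof}[Proof of Theorem~\ref{T.orbit}]
{\bf 1.} Write $\langle\cdot\rangle$ for expectation under $\Gamma_{l,\theta}$, and put $u=x-\theta$, $v=y-\theta$. It\^o's formula for $v^2$, $uv$ and $u^2$ in equilibrium gives
\[
\begin{aligned}
&\langle v^2\rangle=\langle uv\rangle, \qquad (E_lc_l+e_l)\langle uv\rangle=e_l\langle u^2\rangle,\\
&2(c_l+K_le_l)\langle u^2\rangle-2K_le_l\langle uv\rangle=E_l\,g_{l+1}(\theta).
\end{aligned}
\]
Hence $\langle v^2\rangle\leq\langle u^2\rangle=a_lg_{l+1}(\theta)$.

Start the effective chain on level $n$ from an arbitrary $\hat x_n=\vt\in[0,1]$. As $l$ decreases, $\hat x_l$ and $g_l(\hat x_l)$ are martingales, by Lemma~\ref{L.eq} and \eqref{ren}. Consequently, for $l<n$,
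\begin{gather}
\label{mom1}
\E(\hat y_l-\hat x_{l+1})^2\leq\E(\hat x_l-\hat x_{l+1})^2=a_lg_n(\vt),\\
\label{mom2}
\E g(\hat x_0)=g_n(\vt), \qquad A_ng_n(\vt)=\mathrm{Var}(\hat x_0)=\gFW(\vt)-\E\gFW(\hat x_0).
\end{gather}

\medskip\noindent
{\bf 2.} By \eqref{mom2}, $g_n\leq1/(4A_n)$. Since $g>0$ on $(0,1)$, for each $\epsilon>0$ there is a $C_\epsilon$ with $\gFW\leq\epsilon+C_\epsilon g$. Therefore
\begin{equation}
\label{univ}
0\leq\gFW(\vt)-A_ng_n(\vt)=\E\gFW(\hat x_0)\leq\epsilon+C_\epsilon/(4A_n),
\end{equation}
which proves (a).

\medskip\noindent
{\bf 3.} Take $n=k+1$ and $\vt=\vt_k\to\theta$. If $A_n\to\infty$, then \eqref{univ} and $\E\hat x_0=\vt_k$ show that the law of $\hat x_0$ tends to $(1-\theta)\delta_0+\theta\delta_1$. By \eqref{mom1}, $\hat y_l-\hat x_0\to0$ in $L^2$ for each fixed $l$. This gives the limit in (b).

Conversely, suppose that this limit holds with $\theta\in(0,1)$. Then \eqref{mom2} gives $g_{k+1}(\vt_k)\to0$ and $A_{k+1}g_{k+1}(\vt_k)\to\theta(1-\theta)>0$. Hence $A_n\to\infty$.
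\end{proof}


\end{document}
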